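# Chihara's one-quarter problem and a Rakhmanov theorem for the half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chihara asked what must be assumed, beyond $b_n\to\infty$ and $a_n^2/(b_nb_{n+1})\to1/4$, for the essential spectrum of a semibounded Jacobi matrix to be a half-line. We show that his conditions allow every closed set that is bounded below. We then give an additional condition that is always sufficient, and is necessary when the spectral density is positive almost everywhere on the essential spectrum. The necessity is a Rakhmanov–Denisov theorem for arbitrary determinate measures on a half-line.

## 1. The problem and the results

Let $\mu$ be a positive measure on $\mathbb R$ with infinite support and finite moments, and let $\mu'$ be the density of its absolutely continuous part. Its orthonormal polynomials satisfy
$$\lambda p_n=a_np_{n+1}+b_np_n+a_{n-1}p_{n-1},\qquad a_n>0,\quad a_{-1}=0 .$$
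Call $\mu$ *admissible* if it is determined by its moments and $c=\inf\operatorname{supp}\mu>-\infty$. Let $\sigma_{\rm ess}$ be the set of accumulation points of $\operatorname{supp}\mu$, and put $\rho=\inf\sigma_{\rm ess}$.

For compactly supported measures, the Blumenthal–Weyl theorem says that $a_n\to a>0$ and $b_n\to b$ imply $\sigma_{\rm ess}=[b-2a,b+2a]$. The Rakhmanov–Denisov theorem [D] gives the converse when $\mu'>0$ a.e. on that interval.

Chihara's candidate for the half-line is the *one-quarter class* $\mathcal Q$ of admissible measures with
$$b_n\to\infty,\qquad \frac{a_n^2}{b_nb_{n+1}}\to\frac14. \tag{1}$$
He proved that the zeros of the $p_n$ are then dense in $[\rho,\infty)$.

**Chihara's problem** [C1, C2]. Let $\mu\in\mathcal Q$ and $\rho<\infty$. What further assumption, if any, gives $\sigma_{\rm ess}=[\rho,\infty)$?

### Previous results

I cite the literature from memory. The results I know are all sufficient conditions that require regular coefficients. Put $q_n=b_n-a_n-a_{n-1}$.

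- Świderski [S] proved $\sigma_{\rm ess}=[q,\infty)$ under Carleman's condition $\sum1/a_n=\infty$ together with
$$a_n\to\infty,\qquad \sum\log^+(a_n/a_{n+1})<\infty,\qquad q_n\to q\in\mathbb R. \tag{2}$$
- Naboko–Simonov [NS], Yafaev [Y] and Świderski–Trojan [ST] obtain a positive density on a half-line from asymptotic expansions or bounded-variation conditions on the coefficients.

I know of no earlier counterexample or necessary condition. López Lagomasino's versions of Rakhmanov's theorem on unbounded intervals concern varying weights and relative asymptotics.

### New results

**Theorem 1.** Let $E\subset\mathbb R$ be nonempty, closed and bounded below.

(a) There is a probability measure $\nu$, carried by a sequence $t_k\to\infty$, such that $\nu+\omega\in\mathcal Q$ for **every** positive measure $\omega$ that has support bounded below and satisfies $\int e^{\varepsilon\lambda}d\omega<\infty$ for some $\varepsilon>0$.

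(b) If $\min E>0$, some member of $\mathcal Q$ has $\sigma_{\rm ess}=E$ and $a_n^2=b_nb_{n+1}/4$ for every $n$.

(c) If $a_n,b_n$ are the coefficients of any member of $\mathcal Q$, then some member of $\mathcal Q$ with coefficients $a_n$ and $(1+o(1))b_n$ has $\sigma_{\rm ess}=E$.

Thus (1) allows every spectral type. No rate of convergence in (1) rules out gaps, and neither does any hypothesis on $a_n$ and the leading asymptotics of $b_n$.

To state the missing condition, fix $x<c$ and put
$$u_n=|p_n(x)|,\qquad \Delta_n=\frac1{a_nu_nu_{n+1}},\qquad S_n=\sum_{k\le n}u_k^2,\qquad T_n=\sum_{k\ge n}\Delta_k .$$
The product $S_nT_n$ is the quantity used by Hille, Kac–Krein and Muckenhoupt to estimate the bottom of a spectrum. Let $R_n=a_np_{n+1}/p_n$ be the ratio of consecutive monic polynomials.

**Theorem 2.** Let $\mu$ be admissible and $r>x$. The following are equivalent.

(i) $S_nT_n\to\dfrac1{4(r-x)}$ and $T_{n+1}/T_n\to1$.

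(ii) $r\ge c$, and $\dfrac{R_n'(z)}{R_n'(x)}\to\sqrt{\dfrac{r-x}{r-z}}$ locally uniformly on $\mathbb C\setminus[c,\infty)$.

They imply that $\sigma_{\rm ess}=[r,\infty)$ and $a_n,b_n\to\infty$.

By (ii), these conditions do not depend on $x$. When they hold we write $\mu\in\mathcal N(r)$.

**Theorem 3.** If $\mu$ is admissible, $\rho<\infty$, and $\mu'>0$ a.e. on $(\rho,\infty)$, then $\mu\in\mathcal N(\rho)$.

In particular, the ratio asymptotics (ii) hold with $r=0$ for every determinate measure on $[0,\infty)$ with a.e. positive density. No regularity is assumed, not even (1).

**Corollary 4.** Let $\mu\in\mathcal Q$ and $\rho<\infty$. If $S_nT_n$ converges, then $\sigma_{\rm ess}=[\rho,\infty)$. If $\mu'>0$ a.e. on $\sigma_{\rm ess}$, the converse also holds.

So every condition for Chihara's problem that yields a positive density on $(\rho,\infty)$ implies ours. As in the bounded case, necessity is not claimed without the assumption on $\mu'$.

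Finally, we make the criterion explicit for regular $a_n$, and we replace Carleman's condition in Świderski's theorem by the optimal one.

**Theorem 5.** (a) Suppose $a_n\to\infty$, $\sqrt{a_{n+1}}-\sqrt{a_n}\to\beta\in[0,\infty)$, and $(q_n)$ is bounded. Put $s_n=\sum_{k<n}a_k^{-1/2}$ and $q(s)=q_n$ on $[s_n,s_{n+1})$. Then $\mu\in\mathcal Q$, and $\mu\in\mathcal N(r)$ if and only if
$$\lim_{s\to\infty}\frac1t\int_s^{s+t}q=r-\frac{\beta^2}4\quad\text{for every }t>0. \tag{3}$$

(b) Under (2), $\sigma_{\rm ess}=[q,\infty)$ if and only if $\liminf a_n/n^2=0$.

### The method

Brevig, Perfekt and Pushnitski [BPP] analyse Hardy kernel matrices such as $K_{1/2}=(1/\max(n,m))_{n,m\ge1}$ by recognising their inverses as Jacobi matrices. Those Jacobi matrices satisfy (1). We use their idea in reverse: the inverse of every strictly positive self-adjoint Jacobi matrix is a weighted sample of the kernel $1/\max(s,t)$. Choosing the weights gives the counterexamples. Condition (i) says that the sample is asymptotic to the homogeneous kernel.

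## 2. Inverses of Jacobi matrices

Put $P_n=(-1)^np_n$ and
$$(Jf)_n=-a_nf_{n+1}+b_nf_n-a_{n-1}f_{n-1}.$$
Let $\ell_0$ denote the finitely supported sequences, and write $h\otimes h=\langle\cdot,h\rangle h$. We use three standard facts; see [A] for the first two.

- **(F1)** The measure $\mu$ is determinate if and only if $J$ is essentially self-adjoint on $\ell_0$. The closure then has domain $\{f\in\ell^2:Jf\in\ell^2\}$, and $f\mapsto\sum f_nP_n$ is a unitary map onto $L^2(\mu)$ taking $J$ to multiplication by $\lambda$.
- **(F2)** If $\sum|p_n(z)|^2=\infty$ for some $z\in\mathbb C$, then $\mu$ is determinate.
- **(F3)** For bounded $\Gamma$, the operators $\Gamma^*\Gamma$ and $\Gamma\Gamma^*$ have the same nonzero essential spectrum.

Translation adds a constant to $b_n$ and preserves $\mathcal Q$, so we normalise $x=0<c$. Then $u_n=P_n(0)>0$ and $Ju=0$. Summation by parts gives the general form of the factorisation in [BPP, Lemma 2.1]:
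$$\langle Jf,f\rangle=\sum a_nu_nu_{n+1}|F_{n+1}-F_n|^2,\qquad f=(u_nF_n)\in\ell_0. \tag{4}$$
This identity needs only $Ju=0$.

**Lemma 6.** Let $\mu$ be admissible with $c>0$, and let $G=J^{-1}$. Then $S_n\to\infty$ and $T_0<\infty$. The sequence $v_n=u_nT_n$ lies in $\ell^2$, satisfies $Jv=e_0/u_0$, and
$$a_n(u_{n+1}v_n-u_nv_{n+1})=1,\qquad G(n,m)=u_{\min(n,m)}v_{\max(n,m)}. \tag{5}$$
If $\mu\in\mathcal Q$, then also $T_{n+1}/T_n\to1$ and $b_nG(n,n)\to\infty$.

*Proof.* Since $J$ is invertible, (F1) gives $u\notin\ell^2$. Define $v=Ge_0/u_0$. Summing
$$u_k(Jv)_k-v_k(Ju)_k=\delta_{k0}$$
over $k\le n$ gives the first identity in (5). It follows that $J$ maps the $\ell^2$ sequence $(u_{\min(n,m)}v_{\max(n,m)})_n$ to $e_m$, which gives the second.

Now $u_nv_n=G(n,n)>0$ and $v_n/u_n-v_{n+1}/u_{n+1}=\Delta_n$. The limit of the decreasing sequence $v_n/u_n$ is zero, because $v\in\ell^2$ and $u\notin\ell^2$. Hence $v_n=u_nT_n$.

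The last assertion is Chihara's chain-sequence argument. For $y=u$ or $y=v$, put $\xi_n(y)=a_ny_{n+1}/(b_ny_n)$, and let $\theta_n=a_n^2/(b_nb_{n+1})$. For $n\ge1$,
$$\xi_n=1-\theta_{n-1}/\xi_{n-1},\qquad \theta_n<\xi_n<1 .$$
The upper and lower limits of $\xi_n$ both solve $\xi=1-1/(4\xi)$, so $\xi_n\to1/2$. Therefore
$$\frac{T_{n+1}}{T_n}=\frac{\xi_n(v)}{\xi_n(u)}\to1,\qquad \frac1{b_nG(n,n)}=\xi_n(u)-\xi_n(v)\to0.\qquad\square$$

By (5), $G$ is the Gram matrix of the functions $u_n\mathbf 1_{(0,T_n]}$ in $L^2(0,T_0)$. Thus $G=\Gamma^*\Gamma$, where $\Gamma e_n=u_n\mathbf 1_{(0,T_n]}$. The operator $\Gamma\Gamma^*$ has the integral kernel
$$\frac{\phi(\max(s,t))}{\max(s,t)},\qquad\text{where }\phi(t)=tS_n\text{ for }T_{n+1}<t\le T_n. \tag{6}$$

## 3. Proof of Theorem 1

### Weighted Hardy matrices

Let $w_n>0$, $w_0=1$ and $\sum w_n=\infty$. Put $\chi_n=\mathbf 1_{(0,1/(n+1)]}$, and suppose that $A_w=\sum w_n\chi_n\otimes\chi_n$ is bounded on $L^2(0,1)$. Define $J_w$ by
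$$a_n=\frac{(n+1)(n+2)}{\sqrt{w_nw_{n+1}}},\qquad b_n=\frac{2(n+1)^2}{w_n}.$$
Then $a_n^2=b_nb_{n+1}/4$. Substitution shows that $P_n(0)=\sqrt{w_n}$, so the associated probability measure is determinate by (F2). Also $T_n=1/(n+1)$.

Given $f=(u_nF_n)\in\ell_0$, let $h=(F_n-F_{n+1})/\Delta_n$ on $(T_{n+1},T_n]$. Then $\langle h,\chi_n\rangle=F_n$, and (4) gives
$$\|f\|^2=\langle A_wh,h\rangle\le\|A_w\|\,\|h\|^2=\|A_w\|\langle J_wf,f\rangle .$$
So Lemma 6 applies, and
$$J_w^{-1}=\left(\frac{\sqrt{w_nw_m}}{\max(n,m)+1}\right)_{n,m\ge0},\qquad \Gamma\Gamma^*=A_w .$$
For $w\equiv1$ the inverse is $K_{1/2}$.

### Part (a)

Take $w_n=\log^{-2}(n+e)$. Then $A_w$ has finite trace $\sum w_n/(n+1)$. The measure $\nu$ of $J_w$ is therefore carried by eigenvalues $0<t_1<t_2<\cdots$ with $\sum1/t_k<\infty$.

By the min–max principle, the $k$th zero of $p_n$ is at least $t_k$. Hence, for every $\delta>0$,
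$$|p_n(\lambda)|\le\sqrt{w_n}\prod_k(1+|\lambda|/t_k)\le C_\delta\sqrt{w_n}\,e^{\delta|\lambda|}.$$
For $\omega$ as in the theorem, this gives
$$\int(1+|\lambda|)p_n^2\,d\omega\le Cw_n\to0. \tag{7}$$

Let tildes refer to $\nu+\omega$, and let $\kappa_n$ be the leading coefficient of $p_n$. Since $\kappa_n^{-2}$ is the least squared norm of a monic polynomial of degree $n$,
$$\kappa_n^{-2}\le\tilde\kappa_n^{-2}\le(1+Cw_n)\kappa_n^{-2}.$$
As $a_n=\kappa_n/\kappa_{n+1}$, we get $\tilde a_n\sim a_n\sim n^2\log^2n$.

In $L^2(\nu)$ we have $\|\tilde p_n\|\le1$ and $\langle\tilde p_n,p_n\rangle=\tilde\kappa_n/\kappa_n\to1$, so $\|\tilde p_n-p_n\|\to0$. The truncation of $J_w$ to the indices $0,\dots,n$ has norm $O(b_n)$. Hence
$$\int\lambda\tilde p_n^2\,d\nu=(1+o(1))b_n.$$
By Cauchy–Schwarz, $\tilde p_n^2\le\sum_{k\le n}p_k^2$ on $\mathbb R$. So (7) gives $\int|\lambda|\tilde p_n^2\,d\omega=O(n)=o(b_n)$. Thus $\tilde b_n\sim b_n$, and $\nu+\omega$ satisfies (1).

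Determinacy follows by a standard cutoff argument. Choose $y\le\inf\operatorname{supp}(\nu+\omega)-1$ and put $\tilde u_n=\tilde P_n(y)>0$. Let $F_n=1$ for $n\le N$, and $F_{n+1}=\max(0,F_n-\tilde a_n^{-1/2})$ for $n\ge N$. Since $\sum\tilde a_n^{-1/2}=\infty$, we have $F\in\ell_0$. Applying (4) to $\tilde J-y\ge1$ gives
$$\tilde u_0^2\le\sum_{n\ge N}\tilde u_n\tilde u_{n+1}\quad\text{for every }N.$$
Hence $\tilde u\notin\ell^2$, and (F2) applies. $\square$

### Part (b)

Choose $\lambda_1,\lambda_2,\ldots\in E$ whose set of finite subsequential limits is $E$. We use the following observation.

**(F4)** If $h_j$ are unit vectors with $|\langle h_i,h_j\rangle|\le2^{-j}$ for $i<j$, then $\sum\lambda_j^{-1}h_j\otimes h_j$ is bounded, and its nonzero essential spectrum is $\{1/\lambda:\lambda\in E\}$.

Indeed, the Gram matrix of the vectors $\lambda_j^{-1/2}h_j$ is a Hilbert–Schmidt perturbation of $\operatorname{diag}(1/\lambda_j)$, so (F3) applies.

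Put $N_j=4^{j^2}$. Take $w_n=1/(n+1)$, increased by $N_j/\lambda_j$ when $n+1=N_j$. Then $A_w$ is a trace-class operator plus $\sum\lambda_j^{-1}h_j\otimes h_j$, where $h_j=\sqrt{N_j}\chi_{N_j-1}$. For $i<j$ we have $\langle h_i,h_j\rangle=2^{i^2-j^2}\le2^{-j}$. By (F3) and (F4), $\sigma_{\rm ess}(J_w)=E$. Finally, $w_n=O(n)$, so $b_n\to\infty$. $\square$

### Part (c)

Adding constants to the diagonal does not affect the claim, so assume $J\ge1$ and $E\subset[1,\infty)$. Take $\lambda_j$ as above, and normalise all measures to have mass one.

Let $J_0=J+\operatorname{diag}(\sqrt{b_n})$. The number $a_0\cdots a_{n-1}P_n(0)$ is the determinant of the positive definite $n\times n$ truncation, so it increases with the diagonal. By (F2), $J_0$ is determinate. It satisfies (1), and $J_0^{-1}$ is compact because $J_0\ge\operatorname{diag}(\sqrt{b_n})$.

We now lower a sparse set of diagonal entries. Suppose $J_{j-1}$ is positive and invertible, and differs from $J_0$ only in the diagonal entries $N_1<\dots<N_{j-1}$. Apply Lemma 6 to it and put $g=Ge_N$. By (5), $|g_k|/\|g\|\le u_k/\sqrt{S_N}$ for $k\le N$. So $g/\|g\|\to0$ weakly as $N\to\infty$.

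Choose $N=N_j$ beyond the previous indices and so large that, with $h_j=g/\|g\|$,
$$S_N\ge j,\qquad b_NG(N,N)\ge j,\qquad |\langle h_i,h_j\rangle|\le2^{-j}\quad(i<j).$$
For $0<\gamma<1/G(N,N)$,
$$(J_{j-1}-\gamma\,e_N\otimes e_N)^{-1}=G+\frac{\gamma}{1-\gamma G(N,N)}\,g\otimes g .$$
Choose $\gamma$ so that the last term equals $\lambda_j^{-1}h_j\otimes h_j$, and call the new matrix $J_j$. Note that $\gamma\le b_{N_j}/j$.

The entrywise limit $\tilde J$ thus has diagonal $(1+o(1))b_n$. Its polynomials of degree at most $N_j$ are those of $J_{j-1}$. So $\sum\tilde P_n(0)^2\ge j$ for every $j$, and $\tilde J$ is determinate.

By (F4), the inverses $J_j^{-1}$ converge strongly to the bounded positive operator
$$G_\infty=J_0^{-1}+\sum\lambda_j^{-1}h_j\otimes h_j.$$
For $f\in\ell_0$ we have $\tilde Jf=J_jf$ for large $j$, so $G_\infty\tilde Jf=f$. Since $\ell_0$ is a core for the self-adjoint operator $\tilde J$, it follows that $\tilde J^{-1}=G_\infty$. Hence $\tilde J\ge0$, and (F4) gives $\sigma_{\rm ess}(\tilde J)=E$. $\square$

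## 4. Proof of Theorem 2

Take $x=0$ and put $L=1/(4r)$.

**Consequences of (i).** On $(T_{n+1},T_n]$ we have $S_nT_{n+1}\le\phi\le S_nT_n$. So $\psi=\phi-L$ is bounded and tends to zero at $0$.

Let $Ch(t)=t^{-1}\int_0^th$, which has norm at most $2$ by Hardy's inequality. By (6),
$$\Gamma\Gamma^*=L(C+C^*)+\psi C+C^*\psi .$$
The operator $\psi C$ is compact, because $\psi\mathbf 1_{(\delta,T_0)}C$ is Hilbert–Schmidt and the remainder has norm at most $2\sup_{(0,\delta]}|\psi|$.

The operator $C+C^*$ has the Hardy kernel $1/\max(s,t)$. The substitution $t=T_0e^{-y}$ turns it into the Wiener–Hopf operator with kernel $e^{-|y-y'|/2}$. Its symbol is $(\xi^2+1/4)^{-1}$, so its essential spectrum is $[0,4]$.

By Weyl's theorem and (F3), the nonzero essential spectrum of $G$ is $(0,4L]$. Hence $\sigma_{\rm ess}=[r,\infty)$. The same argument shows that
$$S_nT_n\to0\quad\Longrightarrow\quad\sigma_{\rm ess}=\varnothing. \tag{8}$$

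Condition (i) also gives $S_{n+1}/S_n\to1$ and $\Delta_nS_n\to0$. Therefore $1/a_n\le S_{n+1}\Delta_n\to0$ and $1/b_n\le G(n,n)=(S_n-S_{n-1})T_n\to0$.

**A recursion.** Let $A_n=\sum_{k\le n}u_kP_k$. The Christoffel–Darboux formula reads
$$zA_n(z)=a_n\bigl(u_{n+1}P_n(z)-u_nP_{n+1}(z)\bigr). \tag{9}$$
Hence
$$H_n(z):=\frac{R_n(z)-R_n(0)}{zR_n'(0)}=\frac{u_nA_n(z)}{S_nP_n(z)}.$$
By interlacing, $R_n(z)=z-b_n+\sum_k c_k/(x_k-z)$, where $c_k>0$ and the $x_k>c$ are the zeros of $p_n$. So $H_n$ is a convex combination of $1$ and the functions $(1-z/x_k)^{-1}$. In particular, the $H_n$ are positive on $(-\infty,0]$ and form a normal family on $\mathbb C\setminus[c,\infty)$.

From (9), $P_{n+1}/u_{n+1}=(1-z\Delta_nS_nH_n)P_n/u_n$. Therefore
$$S_{n+1}H_{n+1}=u_{n+1}^2+\frac{S_nH_n}{1-z\Delta_nS_nH_n}. \tag{10}$$
Summing, with $H_0=1$, gives
$$H_n=1+\frac z{S_n}\sum_{k<n}\Delta_kS_k^2\,\frac{H_k^2}{1-z\Delta_kS_kH_k}. \tag{11}$$

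Put $W_n=\sum_{k<n}\Delta_kS_k^2$ and $H(z)=2/(1+\sqrt{1-4Lz})$. Then $H=1+LzH^2$ and $(zH)'=\sqrt{r/(r-z)}$. So the convergence in (ii) is equivalent to $H_n\to H$ locally uniformly.

**(i) implies (ii).** We already know that $r\ge c$. We have $\Delta_kS_k\to0$ and
$$\Delta_kS_k^2\sim L^2(1/T_{k+1}-1/T_k),$$
so $W_n\sim L^2/T_n\sim LS_n$. Thus the positive weights $\Delta_kS_k^2/S_n$ in (11) have sum tending to $L$, and each tends to zero as $n\to\infty$.

By (11) and induction on the order, every Taylor coefficient of $H_n$ at $0$ converges, and the limiting series solves $H=1+LzH^2$. This equation determines the series. Normality now gives (ii).

**(ii) implies (i).** For $y>0$, (10) gives $u_n^2/S_n\le H_n(-y)$. Since $H(-y)\to0$ as $y\to\infty$, we get $S_{n+1}/S_n\to1$. Dividing (10) by $S_{n+1}$ and taking $z=-1$ then gives $\Delta_nS_n\to0$.

By (11), $W_n/S_n=H_n'(0)\to L$. Hence
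$$\Delta_n=\frac{W_{n+1}-W_n}{S_n^2}\sim L^2\left(\frac1{W_n}-\frac1{W_{n+1}}\right).$$
Summing gives $T_n\sim L^2/W_n\sim L/S_n$. Together with $\Delta_nS_n\to0$, this is (i). $\square$

## 5. Proof of Theorem 3

We first prove a lower bound. It combines approximating measures of Carmona–Simon type with the Cauchy–Schwarz device used by Rakhmanov and by Máté, Nevai and Totik. It is close in spirit to Remling's theorem on reflectionless limits [R], which we do not use.

**Lemma 7.** Let $\mu$ be determinate, with $\mu'>0$ a.e. on an open interval $I$. Let $\mathbf y_n=M_n(p_n,a_np_{n+1})^{\mathsf T}$, where the $M_n$ are arbitrary constant real matrices of determinant $\pm1$. If $Q(\lambda)$ is real, positive definite and continuous on $I$, then
$$\liminf_{n\to\infty}\int_I\mathbf y_n^{\mathsf T}Q\,\mathbf y_n\,d\mu\ \ge\ \frac1\pi\int_I\sqrt{\det Q}\,d\lambda .$$

*Proof.* First let $Q$ be constant with determinant one. Then, for some $\zeta_n$ with $\operatorname{Im}\zeta_n>0$,
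$$F_n:=\mathbf y_n^{\mathsf T}Q\mathbf y_n=\frac{|D|^2}{\operatorname{Im}\zeta_n},\qquad D=a_np_{n+1}+\zeta_np_n .$$
The polynomial $D$ has no zeros in the closed upper half-plane, because $R_n$ preserves the open upper half-plane and $p_n,p_{n+1}$ have no common zero.

Put $D^\#(z)=\overline{D(\bar z)}$ and $d\mu_n=d\lambda/(\pi F_n)$. For $\deg f\le n$ and $\operatorname{Im}z>0$, the Christoffel–Darboux formula gives
$$\int f(\lambda)\sum_{k\le n}p_k(\lambda)p_k(z)\,d\mu_n(\lambda)
=\frac1{2\pi i}\int_{\mathbb R}\frac{f(\lambda)}{\lambda-z}\left(\frac{D(z)}{D(\lambda)}-\frac{D^\#(z)}{D^\#(\lambda)}\right)d\lambda=f(z).$$
For the last step, close the contour upwards in the first term and downwards in the second.

So $p_0,\dots,p_n$ are orthonormal for $\mu_n$, and the moments of $\mu_n$ and $\mu$ agree up to order $2n$. By determinacy, $\mu_n\to\mu$ weakly. For a compact interval $A\subset I$ we therefore have $\limsup\mu_n(A)\le\mu(A)$. Cauchy–Schwarz gives $(\int_A\sqrt{\mu'})^2\le\pi\mu_n(A)\int_AF_n\,d\mu$, so
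$$\liminf\int_AF_n\,d\mu\ge\frac{(\int_A\sqrt{\mu'})^2}{\pi\mu(A)}. \tag{12}$$

Now let $Q$ be general and fix $0<\varepsilon<1$. By Lebesgue differentiation and continuity, for a.e. $\lambda_0\in I$ all sufficiently short closed intervals $A$ centred at $\lambda_0$ satisfy:

- $(\int_A\sqrt{\mu'})^2\ge(1-\varepsilon)|A|\mu(A)$;
- $Q\ge(1-\varepsilon)Q(\lambda_0)$ on $A$;
- $|A|\sqrt{\det Q(\lambda_0)}\ge(1-\varepsilon)\int_A\sqrt{\det Q}$.

Applying (12) to $Q(\lambda_0)/\sqrt{\det Q(\lambda_0)}$ gives
$$\liminf\int_A\mathbf y_n^{\mathsf T}Q\mathbf y_n\,d\mu\ge\frac{(1-\varepsilon)^3}{\pi}\int_A\sqrt{\det Q}.$$
By Vitali's covering theorem, countably many disjoint such intervals cover almost all of $I$. Sum over them using Fatou's lemma, and let $\varepsilon\to0$. $\square$

*Proof of Theorem 3.* Take $x=0$. Let $j=n$ for all $n$, or $j=n+1$ for all $n$. It suffices to prove $S_nT_j\to1/(4\rho)$ in both cases.

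**Step 1: splitting a column of $G$.** In $L^2(\mu)$ put
$$B_n=\sum_{k>n}v_kP_k,\qquad X=\sqrt{T_j}\,A_n,\qquad Y=B_n/\sqrt{T_j}.$$
Applying $J$ to $v\mathbf 1_{k>n}$ gives $\lambda B_n=a_n(v_nP_{n+1}-v_{n+1}P_n)$. Together with (9) and (5), this shows that $\mathbf y_n=\lambda(X,Y)^{\mathsf T}$ has the form required in Lemma 7.

By (5), $v_jA_n+u_jB_n$ is the image of $Ge_j$, namely $P_j/\lambda$. Thus $U:=X+Y=P_j/(\lambda\sqrt{G(j,j)})$, and
$$\int\lambda U^2d\mu=1,\qquad\int XY\,d\mu=0,\qquad\int X^2d\mu=S_nT_j. \tag{13}$$

**Step 2: the atoms below $\rho$ are negligible.** The functions $P_k/\sqrt\lambda$ span a dense subspace of $L^2(\mu)$. For fixed $k$ and large $n$,
$$\langle\sqrt\lambda\,U,P_k/\sqrt\lambda\rangle=u_k\sqrt{T_j}\to0.$$
So the unit vectors $\sqrt\lambda\,U$ tend weakly to zero, and $U\to0$ at every atom of $\mu$.

For $\delta>0$, the part of $\mu$ below $\rho-\delta$ consists of finitely many atoms. Also $\int U^2d\mu\le1/c$. Hence
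$$\limsup_{n\to\infty}\int_{\lambda<\rho}(\rho-\lambda)U^2d\mu\le\delta/c$$
for every $\delta>0$, so this integral tends to zero.

**Step 3: an exact balance.** The three quantities
$$\int_{\lambda>\rho}(\lambda-\rho)U^2d\mu,\qquad\int X^2d\mu,\qquad\int Y^2d\mu$$
are bounded. Let $(\alpha,\xi,\eta)$ be any joint subsequential limit. By (13) and Step 2,
$$\alpha+\rho(\xi+\eta)=1. \tag{14}$$

For $s>0$ and $\varepsilon\ge0$, apply Lemma 7 on $(\rho,\infty)$ to the form
$$s(\lambda-\rho)(X+Y)^2+\rho(X-Y)^2+\varepsilon X^2 .$$
Since $\int XY\,d\mu=0$, we obtain
$$s\alpha+\rho(\xi+\eta)+\varepsilon\xi\ge\frac1\pi\int_\rho^\infty\sqrt{4s\rho(\lambda-\rho)+\varepsilon\bigl(s(\lambda-\rho)+\rho\bigr)}\,\frac{d\lambda}{\lambda^2}. \tag{15}$$

For $\varepsilon=0$ the right side equals $\sqrt s$, because $\int_1^\infty t^{-2}\sqrt{t-1}\,dt=\pi/2$. So $s\alpha+1-\alpha\ge\sqrt s$ for all $s>0$, with equality at $s=1$. Differentiating there gives $\alpha=1/2$. By (14),
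$$\xi+\eta=\frac1{2\rho}.$$

Now take $s=1$ in (15), subtract $1$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. Fatou's lemma gives
$$\xi\ge\frac1{4\pi\sqrt\rho}\int_\rho^\infty\frac{d\lambda}{\lambda\sqrt{\lambda-\rho}}=\frac1{4\rho}.$$
Using $\varepsilon Y^2$ in place of $\varepsilon X^2$ gives $\eta\ge1/(4\rho)$. Hence $\xi=1/(4\rho)$ for every subsequential limit, as required. $\square$

*Proof of Corollary 4.* If $S_nT_n$ converges, its limit is positive by (8). Lemma 6 gives $T_{n+1}/T_n\to1$, so Theorem 2 applies. The converse is Theorem 3. $\square$

## 6. Proof of Theorem 5

Put $(\nabla f)_n=f_{n+1}-f_n$, so that $J=\nabla^*a\nabla+\operatorname{diag}(q_n)$. The matrix $\nabla^*a\nabla$ is nonnegative and annihilates constants, so it is determinate by (F2). Since $(q_n)$ is bounded, $\mu$ is admissible in both parts.

### Part (a)

We have $a_{n+1}/a_n\to1$, so $\mu\in\mathcal Q$. Also $s_n\to\infty$, because $a_n=O(n^2)$. Translate so that $q_n\ge1$, and take $x=0$.

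Put $\delta_n=a_n^{-1/2}$ and $\beta_n=\sqrt{a_n}-\sqrt{a_{n-1}}$, and write $u_{n+1}/u_n=1+\delta_ny_n$. The equation $Ju=0$ gives $y_n>0$ and
$$y_n=\delta_nq_n+\frac{(1-\delta_n\beta_n)y_{n-1}}{1+\delta_{n-1}y_{n-1}}.$$
The right side increases with $y_{n-1}$. Evaluating at the endpoints shows that, beyond a fixed index, it maps $[1/M,M]$ into itself for every sufficiently large $M$. So $1/M\le y_n\le M$ for some $M$ and all $n$. With $m_n=u_n^2/\delta_n$, it follows that
$$y_n-y_{n-1}=\delta_n\bigl(q_n-\beta y_{n-1}-y_{n-1}^2+o(1)\bigr),\qquad\log\frac{m_{n+1}}{m_n}=\delta_n\bigl(2y_n+\beta+o(1)\bigr).$$

Regard $y$ and $m$ as step functions of $s$, like $q$. Then $S_n=\int_0^{s_{n+1}}m$ and $T_n\sim\int_{s_n}^\infty1/m$.

By weak-* compactness and Arzelà–Ascoli, every sequence $\tau\to\infty$ has a subsequence along which $q(\tau+\cdot)\to V$ weak-* in $L^\infty$, while $y(\tau+\cdot)\to Y$ and $m(\tau+\cdot)/m(\tau)\to Z$ locally uniformly. The limits satisfy, on all of $\mathbb R$,
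$$Y'=V-\beta Y-Y^2,\qquad 1/M\le Y\le M,\qquad Z'/Z=2Y+\beta .$$
We have $m(s')\ge \mathrm{const}\cdot e^{(s'-s)/M}m(s)$ for $s'\ge s$. So, by dominated convergence, the value of $S_nT_n$ at position $\tau+s$ tends to
$$\Phi(s)=\int_{-\infty}^sZ\cdot\int_s^\infty\frac1Z .$$

If (3) holds, then $V\equiv r-\beta^2/4\ge1$. The equation for $Y$ is then autonomous and has exactly one positive equilibrium. A nonconstant solution in $[1/M,M]$ would join two positive equilibria, so $Y$ is constant. Then $2Y+\beta=2\sqrt r$ and $\Phi\equiv1/(4r)$. With Lemma 6, this gives $\mu\in\mathcal N(r)$.

Conversely, let $\mu\in\mathcal N(r)$, so that $\Phi\equiv1/(4r)$. Put $I(s)=\int_{-\infty}^sZ$. Differentiating $\int_s^\infty1/Z=1/(4rI)$ gives $Z=2\sqrt r\,I$. Hence $2Y+\beta\equiv2\sqrt r$ and $V\equiv r-\beta^2/4$. Every weak-* limit is this constant, which gives (3). $\square$

### Part (b)

By translation and Weyl's theorem, assume $q_n\equiv0$.

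If $\liminf a_n/n^2>0$, then $a_n\ge\delta(n+1)(n+2)$ for some $\delta>0$. Since $\|K_{1/2}\|=4$, we get $J\ge\delta K_{1/2}^{-1}\ge\delta/4$. So $0\notin\sigma_{\rm ess}$.

Now suppose $\liminf a_n/n^2=0$, and fix $0<\varepsilon<1/2$. We claim that there are arbitrarily large $N$ with
$$|a_n/a_N-1|\le\varepsilon\quad\text{for }N\le n\le N+\sqrt{a_N}/\varepsilon. \tag{16}$$
By (2), $a_n\ge(1-\varepsilon)a_N$ for all $n\ge N$ once $N$ is large. If the claim failed, there would be an increasing sequence $N_j$ with
$$N_{j+1}-N_j\le\sqrt{a_{N_j}}/\varepsilon,\qquad a_{N_{j+1}}>(1+\varepsilon)a_{N_j}.$$
Summing a geometric series gives $N_{j+1}=O(\sqrt{a_{N_j}})$. Hence $n^2=O(a_n)$, a contradiction.

Fix $k\in\mathbb R$ and $0\ne\chi\in C_c^\infty(0,1)$. For $N$ as in (16), put
$$f_n=\chi\bigl(\varepsilon(n-N)/\sqrt{a_N}\bigr)\,e^{ik(n-N)/\sqrt{a_N}}.$$
For large $N$, Taylor's formula and Riemann sums give
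$$\|(a_N\nabla^*\nabla-k^2)f\|\le C\varepsilon\|f\|,\qquad\sqrt{a_N}\,\|\nabla f\|\le C\|f\|,$$
with $C$ independent of $\varepsilon$. On the support of $\nabla f$ we have $|a_n-a_N|\le2\varepsilon\sqrt{a_Na_n}$. Therefore
$$|\langle(J-k^2)f,g\rangle|\le3C\varepsilon\|f\|\,\|(J+1)^{1/2}g\|,\qquad g\in\ell_0 .$$
Thus $\|(J+1)^{-1/2}(J-k^2)f\|\le3C\varepsilon\|f\|$. Since $\varepsilon$ is arbitrary, $k^2$ lies in the spectrum of $J$. As $J\ge0$, both its spectrum and its essential spectrum equal $[0,\infty)$. $\square$
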